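\documentclass[11pt,reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hilbert's 17th problem for symmetric functions: two short proofs]
{Hilbert's 17th problem for symmetric functions:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debus and Schabert showed that no algorithm decides whether a symmetric function is nonnegative in every number of variables, and that a certain positive definite symmetric function $F$ of degree $8$ has no sum of squares multiplier of bounded degree. We give short proofs of both theorems. The first reduces Hilbert's 10th problem by Hermite interpolation and Taylor's formula. The second needs only the diagonalization of a quadratic form and uses no representation theory. Both proofs give slightly more: $21$ power sums suffice for undecidability instead of $23$, and multipliers of $F$ in $n$ variables have degree greater than $\frac23(n-8)$ instead of $\frac12(n-8)$.
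\end{abstract}

\maketitle

\section{Introduction}
A \emph{symmetric function} is a real polynomial $f$ in the power sums $p_r=\sum_{i\geq1}X_i^r$, $r\geq1$. It can be evaluated at real vectors of any finite length. We say that $f$ is \emph{any-dimensional psd} if all its values are nonnegative, and \emph{any-dimensional positive definite} if its values at non-zero vectors are positive.

In a fixed number of variables, nonnegativity can be decided by quantifier elimination, and by Artin's theorem \cite{Artin} it can be certified with a sum of squares multiplier. Whether this persists in all dimensions at once was asked in \cite{ABDR,DSany}. Debus and Schabert \cite{DS} proved that both properties are lost. The purpose of this note is to simplify the proofs of their two main theorems.

\subsection*{Main results}
Theorem \ref{thm:undecidable} is the undecidability theorem \cite[Theorem~2.2]{DS} with all its refinements: the instances are homogeneous and even, involve a fixed list of power sums and satisfy a gap promise. The list is $p_2,p_4,\dots,p_{42}$ rather than $p_2,p_4,\dots,p_{46}$. The proof in \cite{DS} approximates an integer vector by Lagrange interpolation and converts the error into a symmetric function by the Cauchy--Schwarz inequality. It then has to bound the integer vector itself and a gradient along a segment. None of these estimates is needed here. With Hermite interpolation the error is directly at most a linear combination of power sums, and Taylor's formula turns this bound into the required encoding.

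Theorem \ref{thm:main} is the counterexample \cite[Theorem~3.1]{DS}, for the same function $F$. The proof in \cite{DS} quotes Blekherman's structure theorem for symmetric sums of squares on the hypercube \cite{LPWY}, which rests on the decomposition of the functions on the hypercube under the symmetric group. We prove the one inequality that is required by a short induction (Lemma \ref{lem:positive}). Moreover, by following a single monomial of the multiplier we avoid symmetrizing it, rewriting it in power sums and appealing to their algebraic independence. This also improves the degree bound of \cite[Corollary~3.4]{DS}.

Apart from textbook facts, the only result used without proof is the unsolvability of Hilbert's 10th problem in nine unknowns (Remark \ref{rem:H10}).

\subsection*{Related work and origin of the ideas}
Undecidability for several groups of variables is due to Acevedo, Blekherman, Debus and Riener \cite{ABDR}, who followed Hatami and Norine \cite{HN}. For one group, \cite[Remark~2.7]{DS} describes an independent manuscript of Jin, whose instances are neither homogeneous nor even, and \cite[Section~1]{DS} mentions a more general result of Riener. We know these two works only through that account. Storing integers as multiplicities of coordinates is common to \cite{DS} and Jin. The shape of the penalty $E$ and the homogenization in Section \ref{sec:undecidability} are taken from \cite{DS}. Hermite interpolation of a step function is the classical device behind the Chebyshev--Markov--Stieltjes inequalities \cite[Section~3.41]{Szego}.

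In Section \ref{sec:Artin}, the function $F$, the argument for its positivity and the idea of restricting all but a few variables to the hypercube come from \cite{DS}. The statement of Lemma \ref{lem:positive} is a case of Grigoriev's knapsack bound \cite{Grigoriev}; see also \cite{Laurent,BGP,LPWY}. Closest to our proof are those of Kurpisz, Lepp\"anen and Mastrolilli \cite{KLM}, who reduce to partially symmetric eigenvectors, and of Potechin \cite{Potechin}, who reduces to partially symmetric squares and conditions on the exceptional coordinates. We too use invariance of eigenspaces and conditioning, but treating one transposition at a time makes such a reduction unnecessary.

\subsection*{Notation}
Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For a formal power series $g$ in $X_1,X_2,\dots$, the truncation $g^{(n)}$ arises by putting $X_i=0$ for $i>n$. If $f$ is a symmetric function and $x\in\R^n$, then $f(x)$ means $f^{(n)}(x)$. We use the multi-index notation $|\alpha|$, $\alpha!$, $\partial^\alpha$, and sos stands for sum of squares of real polynomials.

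\section{Undecidability}\label{sec:undecidability}
Our reduction starts from the following form of Hilbert's 10th problem.

\begin{remark}\label{rem:H10}
By the nine unknowns theorem of Matiyasevich and Jones \cite{Jones}, no algorithm decides whether a given $P\in\Z[Y_1,\dots,Y_9]$ has a zero in $\N_0^9$. Since $P(0)$ can be computed, the same holds for inputs with $P(0)\neq0$.
\end{remark}

\begin{theorem}\label{thm:undecidable}
No algorithm solves the following problem:
\begin{enumerate}
\item[] Instance: A homogeneous symmetric function $f\in\Q[p_2,p_4,\dots,p_{42}]$.
\item[] Question: Is $f^{(n)}\geq0$ on $\Q^n$ for every $n\in\N$?
\end{enumerate}
This holds even under the promise that $\deg f=4L$ for some $L\in\N$ and that either $f\geq\frac34p_4^L$ in all dimensions, or $f(x)=-\frac14p_4(x)^L$ for some real vector $x\neq0$.
\end{theorem}

By continuity, $\Q^n$ may be replaced by $\R^n$. Because of the promise, the theorem also covers any-dimensional positive definiteness.

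\subsection{Strategy of the proof}
Put $k:=9$ and $\cA:=\{\frac12,1,2,\dots,k\}$. For $1\leq j\leq k$ let $\chi_j$ be the indicator function of $[j-\frac14,j+\frac14]$. To $y\in\R_{\geq0}^n$ we attach the vector $N(y)\in\N_0^k$ with entries
\[N_j(y):=\sum_{i=1}^n\chi_j(y_i).\]
We first approximate $N(y)$ by symmetric functions. From these we build a symmetric function that dominates $P(N(y))^2$ and is proportional to it when $y\in\cA^n$. The last step is a homogenization, for which the label $\frac12$ is reserved.

\subsection{Counting coordinates with power sums}

\begin{lemma}\label{lem:counting}
There are $S_1,\dots,S_k,E\in\Q[p_1,\dots,p_{2k+3}]$ such that, for every $n\in\N$, the function $E$ vanishes on $\cA^n$ and
\[|S_j(y)-N_j(y)|\leq E(y)\qquad\text{for all } y\in\R_{\geq0}^n,\ 1\leq j\leq k.\]
\end{lemma}

\begin{proof}
Let $\psi(T):=T\prod_{a\in\cA}(T-a)^2$. By Hermite interpolation there is $h_j\in\Q[T]$ of degree less than $\deg\psi=2k+3$ with
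\[h_j(0)=0,\qquad h_j(a)=\chi_j(a)\quad\text{and}\quad h_j'(a)=0\quad\text{for } a\in\cA.\]
Near each zero of $\psi$ the function $\chi_j$ is constant, and $h_j-\chi_j$ vanishes at that zero to at least the same order as $\psi$. So $(h_j-\chi_j)/\psi$ is bounded near these zeros. It is also bounded on compact sets avoiding them, and it tends to $0$ at infinity. Hence there is $C\in\N$ with
\[|h_j(t)-\chi_j(t)|\leq C\psi(t)\qquad\text{for all } t\geq0,\ 1\leq j\leq k.\]
Take $S_j:=\sum_ih_j(X_i)$ and $E:=C\sum_i\psi(X_i)$, and sum this inequality over the coordinates of $y$. As $h_j(0)=\psi(0)=0$, both $S_j$ and $E$ are rational linear combinations of $p_1,\dots,p_{2k+3}$.
\end{proof}

\subsection{An encoding by Taylor's formula}
Fix $S=(S_1,\dots,S_k)$ and $E$ once and for all. They do not depend on the input, so an algorithm may use them as constants. From $P\in\Z[Y_1,\dots,Y_k]$ we compute the finite sum
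\[G_P:=9^k\sum_{\alpha\in\N_0^k}\Bigl(E^{|\alpha|}\cdot(\partial^\alpha P)(S)\Bigr)^2\ \in\ \Q[p_1,\dots,p_{2k+3}].\]

\begin{lemma}\label{lem:encoding}
Let $n\in\N$.
\begin{enumerate}
\item[(a)] For $y\in\R_{\geq0}^n$ we have $G_P(y)\geq P(N(y))^2$.
\item[(b)] For $y\in\cA^n$ we have $G_P(y)=9^kP(N(y))^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the argument $y$. Taylor's formula at $S$ and Lemma \ref{lem:counting} give
\[|P(N)|\leq\sum_\alpha\frac{E^{|\alpha|}\,|(\partial^\alpha P)(S)|}{\alpha!}\leq\frac{\sqrt{G_P}}{3^k}\sum_\alpha\frac1{\alpha!}=\Bigl(\frac e3\Bigr)^k\sqrt{G_P},\]
which implies (a). In (b) we have $E=0$, so $S=N$ and only the term $\alpha=0$ remains.
\end{proof}

\subsection{Proof of Theorem \ref{thm:undecidable}}
Let $P\in\Z[Y_1,\dots,Y_k]$ with $P(0)\neq0$. Write $G_P=G_0+\dots+G_L$ with $L\geq1$ and $G_r$ homogeneous of degree $r$. Then
\[H_P:=\sum_{r=0}^Lp_2^r\,p_4^{L-r}\,G_r(X_1^2,X_2^2,\dots)-\frac14p_4^L\]
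is homogeneous of degree $4L$ and computable from $P$. It lies in $\Q[p_2,p_4,\dots,p_{42}]$ because $2(2k+3)=42$. For $0\neq x\in\R^n$,
\begin{equation}\label{eq:H}
H_P(x)=p_4(x)^L\Bigl(G_P(y)-\frac14\Bigr),\qquad\text{where } y_i=\frac{p_2(x)}{p_4(x)}\,x_i^2\geq0.
\end{equation}

If $P$ has no zero in $\N_0^k$, then $G_P(y)\geq1$ by Lemma \ref{lem:encoding} (a), and so $H_P\geq\frac34p_4^L$.

If $P(M)=0$ with $M\in\N_0^k$, let $y$ have $M_j$ coordinates equal to $j$ for each $j$, and $4\sum_jj(j-1)M_j$ coordinates equal to $\frac12$. This vector is nonempty since $M\neq0$. We have $N(y)=M$, so $G_P(y)=0$ by Lemma \ref{lem:encoding} (b). Moreover $\sum_iy_i(y_i-1)=0$, so the vector $x$ with $x_i=\sqrt{y_i}$ satisfies $p_2(x)=p_4(x)$. Thus $x$ and $y$ are related as in \eqref{eq:H}, and $H_P(x)=-\frac14p_4(x)^L<0$.

Hence $H_P$ satisfies the promise, and it is any-dimensional psd exactly when $P$ has no zero in $\N_0^k$. Remark \ref{rem:H10} finishes the proof. \qed

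\begin{remark}
We can write $H_P=f(X_1^2,X_2^2,\dots)$ with $f\in\Q[p_1,\dots,p_{21}]$ homogeneous. Evaluating $f$ at eigenvalues, as in \cite[Section~4]{DS}, shows that it is undecidable whether a rational polynomial inequality in $\tr(\rho),\dots,\tr(\rho^{21})$ holds for all density matrices $\rho$ of all sizes.
\end{remark}

\section{The counterexample to Hilbert's 17th problem}\label{sec:Artin}
An \emph{sos multiplier} of a polynomial $f$ is a non-zero sos $Q$ for which $Qf$ is sos. The next theorem says that Artin's multipliers cannot be chosen uniformly in the dimension.

\begin{theorem}\label{thm:main}
Consider the homogeneous symmetric function of degree $8$
\[F=4p_1^2\left(p_3-4p_1^3\right)^2+9p_2\left(p_6-8p_1^2p_4+16p_1^4p_2\right)-16p_1^8.\]
\begin{enumerate}
\item $F$ is any-dimensional positive definite.
\item If $Q\in\R[[X_1,X_2,\dots]]$ has bounded degree and both $Q^{(n)}$ and $Q^{(n)}F^{(n)}$ are sos for all $n\in\N$, then $Q=0$.
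\end{enumerate}
\end{theorem}

Both parts use that substituting $p_1=\frac12$ turns $F$ into
\begin{equation}\label{eq:F}
\Bigl(p_3-\frac12\Bigr)^2+9p_2\,(p_6-2p_4+p_2)-\frac1{16}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $\|t\|$ be the distance from $t\in\R$ to $\Z$. Then $\|t^3\|\leq3t^2|t^2-1|$. To see this we may take $t\geq0$. If $t^2\leq\frac12$, then $t^3\leq t^2\leq2t^2(1-t^2)$. Otherwise $|t^3-1|\leq|t^4-1|\leq3t^2|t^2-1|$.

Let $x\neq0$. If $p_1(x)=0$, only the positive term $9p_2(x)p_6(x)$ of $F(x)$ survives. Otherwise rescale so that $p_1(x)=\frac12$, and put $u:=|p_3(x)-\frac12|$ and $v:=3\sum_ix_i^2|x_i^2-1|$. Since $\|\cdot\|$ is subadditive, $\frac12\leq u+\sum_i\|x_i^3\|\leq u+v$. The middle term of \eqref{eq:F} equals $9\sum_ix_i^2\cdot\sum_ix_i^2(x_i^2-1)^2$, which is at least $v^2$ by Cauchy--Schwarz. Hence $F(x)\geq u^2+v^2-\frac1{16}\geq\frac18-\frac1{16}>0$.
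\end{proof}

For (2), observe that \eqref{eq:F} would equal $-\frac1{16}$ at a vector of signs with sum $\frac12$. There is no such vector, but interpolation provides a substitute for evaluation at it.

The cube $\{-1,1\}^m$ splits into $m+1$ \emph{slices} according to the value $s$ of $x_1+\dots+x_m$. For $g\in\R[X_1,\dots,X_m]$ let $\bar g\in\R[T]$ be the unique polynomial of degree at most $m$ such that $\bar g(s)$ is the mean of $g$ on the slice $s$, for every slice. We define
\[\cL_m(g):=\bar g\bigl(\tfrac12\bigr).\]
This linear functional fixes constants, is invariant under permutations of the variables and depends only on the values of $g$ on the cube.

As observed by Minsky and Papert \cite{MP}, $\deg\bar g\leq\deg g$. Indeed, on the cube $g$ is a linear combination of products of $r\leq\deg g$ distinct factors $\frac{1+X_i}2$, and such a product has mean $\binom{(m+s)/2}{r}\big/\binom mr$. A function that is constant on slices can be pulled out of the means. Therefore, if $f$ agrees on the cube with $\varphi(X_1+\dots+X_m)$ for some $\varphi\in\R[T]$, then
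\begin{equation}\label{eq:product}
\cL_m(fg)=\varphi\bigl(\tfrac12\bigr)\,\cL_m(g)\qquad\text{whenever }\deg\varphi+\deg g\leq m.
\end{equation}
Next let $m\geq2$. On the slice $s$, the proportion of points with $x_1\neq x_2$ is $\frac{m^2-s^2}{2m(m-1)}$. Among these points $(x_1-x_2)^2=4$, and $(x_3,\dots,x_m)$ is uniformly distributed on the slice $s$ of $\{-1,1\}^{m-2}$. Therefore
\begin{equation}\label{eq:pair}
\cL_m\bigl((X_1-X_2)^2g\bigr)=\frac{2(m^2-\frac14)}{m(m-1)}\,\cL_{m-2}(g)\qquad\text{for } g\in\R[X_3,\dots,X_m].
\end{equation}

\begin{lemma}\label{lem:positive}
If $g\in\R[X_1,\dots,X_m]$ has degree at most $d\leq\frac m2$, then $\cL_m(g^2)\geq0$. Consequently $\cL_m$ is nonnegative on every sos of degree at most $m$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. It suffices to consider the quadratic form $g\mapsto\cL_m(g^2)$ on the multilinear polynomials of degree at most $d$. Permutations of the variables preserve this form and permute the monomial basis, so they preserve each eigenspace of its matrix in that basis. Suppose that an eigenspace $W$ belongs to a negative eigenvalue. Then the form is negative definite on $W$.

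Take $0\neq g\in W$ and a transposition $\tau=(i\,j)$. As $g$ is multilinear, $g-\tau g=(X_i-X_j)h$, where $h$ has degree at most $d-1$ and involves only the other $m-2$ variables. By \eqref{eq:pair} and induction, $\cL_m((g-\tau g)^2)\geq0$. Since $g-\tau g\in W$, this forces $g=\tau g$. So $g$ is symmetric and agrees on the cube with $\bar g(X_1+\dots+X_m)$. Now \eqref{eq:product} gives $\cL_m(g^2)=\cL_m(g)^2\geq0$, a contradiction.

The last assertion follows because leading terms cannot cancel in a sum of squares.
\end{proof}

\begin{proposition}\label{prop:degree}
Every sos multiplier $Q\in\R[X_1,\dots,X_n]$ of $F^{(n)}$ satisfies $\deg Q>\frac23(n-8)$.
\end{proposition}

\begin{proof}
Let $\deg Q=2d$ and suppose that $n\geq3d+8$, that is, $m:=n-d\geq2d+8$. The leading monomial of the sos $Q$ in the graded lexicographic order is a square of degree $2d$, so it involves at most $d$ variables. Rename the variables as $X=(X_1,\dots,X_m)$ and $Z=(Z_1,\dots,Z_d)$ so that this monomial is $Z^\beta$. As $|\beta|=\deg Q$, the coefficient of $Z^\beta$ in $Q\in\R[X][Z]$ is a non-zero constant. Applying $\cL_m$ to the coefficients therefore gives a non-zero polynomial $q(Z):=\cL_m(Q(X,Z))$.

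Let $\varphi(T,Z)$ arise from $F$ by substituting $T+p_r(Z)$ for $p_r$ if $r$ is odd, and $m+p_r(Z)$ if $r$ is even. Then $\deg\varphi\leq8$ and $F(x,Z)=\varphi(x_1+\dots+x_m,Z)$ for $x\in\{-1,1\}^m$. By \eqref{eq:F} we have $\varphi(\frac12,0)=-\frac1{16}$. So we can choose $z\in\R^d$ near $0$ with $\varphi(\frac12,z)<0$ and $q(z)\neq0$. By \eqref{eq:product},
\[\cL_m\bigl(Q(X,z)\bigr)=q(z)\qquad\text{and}\qquad\cL_m\bigl(Q(X,z)F(X,z)\bigr)=\varphi\bigl(\tfrac12,z\bigr)\,q(z).\]
One of these two numbers is negative. This contradicts Lemma \ref{lem:positive}, since $Q(X,z)$ and $Q(X,z)F(X,z)$ are sos of degree at most $2d+8\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
If $Q\neq0$, then for all large $n$ the truncation $Q^{(n)}$ is non-zero and hence an sos multiplier of $F^{(n)}$. By Proposition \ref{prop:degree} the degrees of these truncations are unbounded, contrary to the hypothesis.
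\end{proof}

\end{document}
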